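\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\off}[1]{{#1}^{(n)}_{\widehat0}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\begin{center}{\Large\bf
A moment problem for correlation functions\\ at distinct points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
\noindent
We ask when correlation functions of all orders, given only at distinct points, come from a probability measure on distributions. Without symmetry, positivity is never an obstruction: a solution of finite order exists if and only if the data have bounded order in each variable. For stationary solutions we find the exact condition on a weight $w$ under which square integrability of the Ursell functions against $w(\diam)$ guarantees existence. Neither result assumes positivity, smallness, or any bound on the growth of the $n$-th function with $n$. The solutions are sums of derivatives of signed random discrete measures. For scale invariant correlations of dimension $\Delta$ on $\R^d$ with a natural decay bound, there is a transition at $\Delta=d/2$. Above it, a stationary solution always exists. Below it, contact terms cannot repair any failure of positivity. Finally, in every dimension $d\ge2$ we give a Wightman field whose Schwinger functions are real and come from a probability measure, but not from a stationary one.
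}

\section{Introduction}

Let $X$ be an open subset of $\R^d$, let $\D(X)$ be the space of real smooth functions with compact support in $X$, and let $\D'(X)$ be its dual. By a {\it random field on $X$} we mean a probability measure $\mu$ on the cylinder $\sigma$-algebra of $\D'(X)$ under which each $\la\omega,f\ra$ has finite moments of all orders. Write $\off X$ for the set of $n$-tuples of distinct points of $X$. We call $f_1,\dots,f_n\in\D(X)$ {\it separated} if their supports are pairwise disjoint.

Throughout, $S=(S_n)_{n\ge1}$ is a sequence in which $S_n$ is a real symmetric distribution on $\off X$. A random field {\it realizes} $S$ if
\begin{equation}\label{real}
\E\big[\la\omega,f_1\ra\dotsm\la\omega,f_n\ra\big]=S_n(f_1\otimes\dots\otimes f_n)
\end{equation}
for all $n$ and all separated $f_1,\dots,f_n$. The parts of the moments that sit on the diagonals, known as {\it contact terms}, are left free. The correlation functions of a point process are data of this kind. So are the Schwinger functions of a quantum field, which are defined at distinct points only.

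Let us recall what is known. If the full moments are prescribed, a probability measure exists exactly when the moment functional is nonnegative on nonnegative polynomials, by Borchers and Yngvason \cite{BY75}. Lenard \cite{L} obtained a criterion of the same type for point processes. Such conditions are hard to check, and the general explicit criteria in \cite{AS,KLS} require a small density. For data at distinct points, Borchers and Yngvason \cite{BY76} characterized the Schwinger functions that have a representing {\it complex} measure, and Yngvason \cite{Y} studied its Euclidean invariance. Abdesselam \cite{A} constructs composite fields of dimension below $d/2$ from a given probability measure. Garban and Kupiainen \cite[Question~2]{GK} ask which conformal fields are random distributions, possibly after a renormalization on the diagonals, and they point out that this is a moment problem.

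Our starting point is the work of Kondratiev, Kuna and Lytvynov \cite{KKL} on random discrete measures $\sum_ls_l\delta_{x_l}$. They show that the diagonal parts of the moments of such a measure are the moments of its weights $s_l$. This suggests that, when the diagonal parts are free, the weights might be chosen so as to produce positivity. We use this idea to address the following problem: {\it Decide which sequences $S$ are realized by a random field, and when the field can be taken stationary.}

A {\it multipole sum of order $N$} is a distribution of the form
\[
\la\zeta,f\ra=\sum_l s_l\,\partial^{\alpha_l}f(x_l),\qquad s_l\in\R,\quad|\alpha_l|\le N,
\]
with a locally finite family of points $x_l$. For $N=0$ it is a signed discrete measure. Put $\|f\|_N:=\max_{|\alpha|\le N}\sup|\partial^\alpha f|$. A random field has {\it finite order} if there is an $N$ such that $\|\la\omega,f\ra\|_{L^q}\le C_{\Lambda,q}\|f\|_N$ for all $q<\infty$, all compact $\Lambda\subset X$, and all $f$ supported in $\Lambda$. Consider the following condition.

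\begin{itemize}
\item[(C1)] There is an $N$ such that, for each $n$ and each compact $\Lambda\subset X$,
\[
|S_n(f_1\otimes\dots\otimes f_n)|\le C_{\Lambda,n}\|f_1\|_N\dotsm\|f_n\|_N
\]
for all separated $f_1,\dots,f_n$ supported in $\Lambda$.
\end{itemize}
The constants $C_{\Lambda,n}$ are arbitrary.

\begin{theorem}\label{local}
A sequence $S$ is realized by a random field of finite order if and only if it satisfies {\rm(C1)}. The field can then be chosen to be almost surely a finite multipole sum.
\end{theorem}

For stationary fields there is an obstruction, and it comes from large distances. Let $X=\R^d$ and let the $S_n$ be translation invariant measurable functions. Their {\it Ursell functions} $u_n$ are defined by
\[
S_n(x_1,\dots,x_n)=\sum_\pi\prod_{B\in\pi}u_{|B|}(x_i,\ i\in B),
\]
where $\pi$ runs over the partitions of $\{1,\dots,n\}$. For $x=(x_1,\dots,x_n)$ set
\[
r_i(x):=\min\Big(1,\,\min_{j\ne i}|x_i-x_j|\Big),\qquad r(x):=\prod_{i=1}^nr_i(x),
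\]
and let $\diam x:=\max_{i,j}|x_i-x_j|$. Fix a nondecreasing function $w:[0,\infty)\to[1,\infty)$.

\begin{itemize}
\item[(C2)] There is an integer $K\ge0$ such that, for each $n\ge2$ and with $x_1=0$,
\[
\int u_n(x)^2\,r(x)^{2K}\,w(\diam x)\,dx_2\dotsm dx_n<\infty .
\]
\end{itemize}

\begin{theorem}\label{stat}
Every translation invariant sequence satisfying {\rm(C2)} is realized by a stationary random field if and only if
\begin{equation}\label{test}
\int_{\R^d}\frac{dx}{w(|x|)}<\infty .
\end{equation}
If \eqref{test} holds, the field can be chosen infinitely divisible, mixing, of finite order, invariant under all orthogonal maps that preserve $S$, and almost surely a multipole sum. If moreover $K=0$, it is a signed random discrete measure.
\end{theorem}

For $n\ge3$, conditions (C2) and \eqref{test} do not imply that $u_n$ is integrable at infinity. This is what makes the theorem applicable to massless fields. In Theorem~\ref{threshold} we consider scale invariant correlations of dimension $\Delta$ that obey a natural decay bound, and we show that {\it a stationary realization always exists for $\Delta>d/2$, while for $\Delta<d/2$ it exists if and only if $S$, with no contact terms added, is a moment sequence.} In Theorem~\ref{wightman} we show that {\it the Wightman axioms and reality of the Schwinger functions do not guarantee a stationary realization.} Examples, including the energy field of the critical Ising model, are given in Corollaries~\ref{nn} and~\ref{examples}.

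The proofs proceed as follows. In Section~\ref{weights} we place atoms at the points of a Poisson process and give them dependent random signs. The $n$-th correlation function is adjusted on a rare event on which the weights are large. Large atoms of small mass are familiar from the signed moment problem of Boas \cite{Bo}. The essential point here is that the cost of each adjustment is bounded by an $L^2$-norm, independently of the number of atoms. This follows from Bonami's inequality \cite{Bon} by a duality argument that is classical for lacunary series \cite{R}. In Section~\ref{char} we absorb the singularities of $S_n$ into derivatives and prove Theorems~\ref{local} and~\ref{stat}. Section~\ref{fields} deals with scale invariant and quantum fields.

\section{Constructing the weights}\label{weights}

Fix $N$, and let $Y$ be the set of pairs $y=(x,\alpha)$, where $x\in\R^d$ and $\alpha$ is a multi-index with $|\alpha|\le N$. For a smooth function $F$ on $(\R^d)^n$ put
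\[
\widetilde F(y_1,\dots,y_n):=\partial^\alpha F(x):=\partial_{x_1}^{\alpha_1}\dotsm\partial_{x_n}^{\alpha_n}F(x_1,\dots,x_n).
\]
For a measure $m$ on $\R^d$, let $\widetilde m$ be the product of $m$ and the counting measure on the multi-indices, and put
\[
\|F\|_{N,m}:=\|\widetilde F\|_{L^2(\widetilde m^{\otimes n})}.
\]
We regard a finite multipole sum $\zeta$ as a list of triples $(x_l,\alpha_l,s_l)$, and write $|\zeta|(\Lambda):=\sum_{l:\,x_l\in\Lambda}|s_l|$.

\begin{theorem}\label{key}
For $j\ge0$, let $m_j$ be a finite measure on $\R^d$. Let $T_{j,n}$, $n\ge1$, be real symmetric linear functionals on $\D(\off X)$ such that
\[
|T_{j,n}(F)|\le t_{j,n}\|F\|_{N,m_j},\qquad\sum_jt_{j,n}<\infty\quad\text{for each }n.
\]
Then there are positive measures $\Pi_j$ on the finite multipole sums of order $N$, with all $x_l\in\supp m_j$ and all $|s_l|\ge1$, that have the following properties.
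\begin{itemize}
\item[(i)] The total masses of the $\Pi_j$ add up to at most $1$.
\item[(ii)] For each $q\in\mathbb N$ there are numbers $b_{j,q}$ with $\sum_jb_{j,q}<\infty$ such that, for all Borel sets $\Lambda$,
\[
\int|\zeta|(\Lambda)^q\,d\Pi_j(\zeta)\le b_{j,q}\,(1+m_j(\Lambda))^q.
\]
\item[(iii)] For separated $f_1,\dots,f_n\in\D(X)$,
\[
\int\la\zeta,f_1\ra\dotsm\la\zeta,f_n\ra\,d\Pi_j(\zeta)=T_{j,n}(f_1\otimes\dots\otimes f_n).
\]
\end{itemize}
\end{theorem}

We first treat a fixed finite set of atoms. Given numbers $A_1,A_2,\ldots\ge1$, define
\[
L_n:=3^n\Big(1+\sum_{k<n}A_k^{n-k}L_k\Big).
\]
Thus $L_n$ depends only on $A_1,\dots,A_{n-1}$. For $s\in\R^M$ and $B\subset\{1,\dots,M\}$, write $s^B:=\prod_{l\in B}s_l$.

\begin{lemma}\label{finite}
Let $c=(c_B)$ be real numbers indexed by the nonempty subsets of $\{1,\dots,M\}$, and put
\[
e_n(c):=\sum_{k=1}^n\Big(\sum_{|B|=k}c_B^2\Big)^{1/2}.
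\]
For $n=1,\dots,M$ there is a positive measure $\lambda_n$ on $\{-A_n,A_n\}^M$, of total mass at most $L_nA_n^{-n}e_n(c)$ and depending measurably on $c$, such that
\[
\sum_{n=1}^M\int s^B\,d\lambda_n(s)=c_B\qquad\text{for all }B\ne\varnothing .
\]
\end{lemma}

\begin{proof}
Equip $\{-1,1\}^M$ with the uniform probability measure $d\sigma$, and write $\widehat P(B):=\int P(\sigma)\sigma^B\,d\sigma$. Bonami's inequality \cite{Bon} states that $\|P\|_4\le3^{n/2}\|P\|_2$ for polynomials $P$ of degree at most $n$. Since $\|P\|_2\le\|P\|_1^{1/3}\|P\|_4^{2/3}$, it gives $\|P\|_2\le3^n\|P\|_1$.

Let $a=(a_B)_{|B|=n}$ have Euclidean norm $|a|$. On polynomials of degree at most $n$, the functional $P\mapsto\sum_{|B|=n}a_B\widehat P(B)$ is then bounded by $3^n|a|\,\|P\|_1$. By the Hahn--Banach theorem there is a real function $D$ with
\begin{equation}\label{D}
\|D\|_\infty\le3^n|a|,\qquad\widehat D(B)=0\ \ (|B|<n),\qquad\widehat D(B)=a_B\ \ (|B|=n).
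\end{equation}
We take the lexicographically smallest such $D$, which is a Borel function of $a$.

Suppose that $\lambda_1,\dots,\lambda_{n-1}$ have been defined. Let $D_n$ be the function \eqref{D} associated with
\[
a^{(n)}_B:=c_B-\sum_{k<n}\int s^B\,d\lambda_k,\qquad|B|=n.
\]
Let $\lambda_n$ be the image under $\sigma\mapsto A_n\sigma$ of the positive measure
\[
A_n^{-n}\big(3^n|a^{(n)}|+D_n(\sigma)\big)\,d\sigma .
\]
Its mass is $A_n^{-n}3^n|a^{(n)}|$, and $\int s^B\,d\lambda_n=A_n^{|B|-n}\widehat D_n(B)$ for $B\ne\varnothing$. Hence $\lambda_n$ does not affect the identities with $|B|<n$, and it makes those with $|B|=n$ true. By Parseval's identity and \eqref{D},
\[
|a^{(n)}|\le e_n(c)+\sum_{k<n}A_k^{n-k}\,3^k|a^{(k)}| .
\]
Induction now gives $3^n|a^{(n)}|\le L_ne_n(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
By the Riesz theorem there are Borel functions $v_{j,n}$ on $Y^n$, of norm at most $t_{j,n}$ in $L^2(\widetilde m_j^{\otimes n})$, such that
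\[
T_{j,n}(F)=\int v_{j,n}\widetilde F\,d\widetilde m_j^{\otimes n}.
\]
After averaging over permutations, they are symmetric. Put $V_{j,n}:=\sum_{k\le n}t_{j,k}$. Choose $A_1,A_2,\ldots\ge1$ successively so that
\begin{equation}\label{choice}
L_n\sum_jV_{j,n}\le2^{-n}A_n .
\end{equation}

Fix $j$, and let $y_1,\dots,y_M$ be the points of a Poisson process on $Y$ with intensity $\widetilde m_j$. Recall that the sum of a function over all $n$-tuples of points with distinct indices has expectation equal to its integral against $\widetilde m_j^{\otimes n}$. Set $c_B:=v_{j,|B|}(y_l,\ l\in B)$. Then $\E\sum_{|B|=k}c_B^2\le t_{j,k}^2$, so that
\[
\big(\E\,e_n(c)^2\big)^{1/2}\le V_{j,n}.
\]
Apply Lemma~\ref{finite} to $c$, and define $\Pi_j$ by
\[
\int H\,d\Pi_j:=\E\sum_{n=1}^M\int H\big((y_l,s_l)_{l\le M}\big)\,d\lambda_n(s).
\]
The mass of $\Pi_j$ is at most $\sum_nL_nA_n^{-n}V_{j,n}$. Thus (i) follows from \eqref{choice}.

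Let $M_\Lambda$ be the number of indices $l$ with $x_l\in\Lambda$. Under $\lambda_n$ we have $|\zeta|(\Lambda)=A_nM_\Lambda$. Since $M_\Lambda$ is Poisson distributed, $(\E M_\Lambda^{2q})^{1/2}\le C_q(1+m_j(\Lambda))^q$, where $C_q$ depends only on $q$, $N$ and $d$. The Cauchy--Schwarz inequality gives the estimate in (ii) with
\[
b_{j,q}:=C_q\sum_nL_nA_n^{q-n}V_{j,n}.
\]
After summation over $j$, every term of this series is finite, and by \eqref{choice} the terms with $n>q$ are at most $C_q2^{-n}$. This proves (ii).

If $f_1,\dots,f_n$ are separated, then
\[
\prod_{i=1}^n\la\zeta,f_i\ra=\sum_{l_1,\dots,l_n\text{ distinct}}s_{l_1}\dotsm s_{l_n}\,\widetilde f_1(y_{l_1})\dotsm\widetilde f_n(y_{l_n}).
\]
Integration against $\sum_k\lambda_k$ replaces $s_{l_1}\dotsm s_{l_n}$ with $v_{j,n}(y_{l_1},\dots,y_{l_n})$. Taking the expectation gives (iii). All these integrals converge absolutely by (ii).
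\end{proof}

\section{A characterization of realizable sequences}\label{char}

To apply Theorem~\ref{key}, we need estimates in which the number of derivatives in each variable does not depend on $n$. In this section, constants $C$ may depend on $n$.

\begin{lemma}\label{hardy}
Let $K\ge1$ be an integer. For $F\in\D(\off{(\R^d)})$ and $x\in\off{(\R^d)}$,
\[
|F(x)|^2\le C\,r(x)^{2K}\sum_{|\alpha_1|,\dots,|\alpha_n|\le2K+d}\ \int_{x+[-1,1]^{dn}}|\partial^\alpha F|^2,
\]
where $C$ depends only on $n$, $K$ and $d$.
\end{lemma}

\begin{proof}
Take a spanning tree of minimal length on $x_1,\dots,x_n$, and colour its vertices with two colours so that adjacent vertices differ. By minimality, each $x_i$ with $r_i(x)<1$ is adjacent to one of its nearest neighbours, say $x_{i'}$. One colour class $I$ satisfies $\prod_{i\in I}r_i(x)\le r(x)^{1/2}$. Remove from $I$ the indices with $r_i(x)=1$.

For each $i\in I$ in turn, apply Taylor's formula in the $i$-th variable along the segment from $x_{i'}$ to $x_i$. The variables outside $I$, and in particular all $x_{i'}$, stay fixed. Since $F$ vanishes near the diagonals, only the remainder terms are nonzero. Hence
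\[
|F(x)|\le C\prod_{i\in I}r_i(x)^{2K}\max_{|\alpha_1|,\dots,|\alpha_n|\le2K}\ \sup_{x+[-1,1]^{dn}}|\partial^\alpha F| .
\]
Finally, apply the inequality $\sup_{[-1,1]}g^2\le2\int_{-1}^1(g^2+g'^2)$ in each of the $dn$ scalar variables.
\end{proof}

\begin{lemma}\label{extend}
Assume {\rm(C1)}. There is an $N'$, depending only on $N$ and $d$, such that for each $n$ and each compact $\Lambda\subset X$,
\[
|S_n(F)|\le C'_{\Lambda,n}\|F\|_{N',dx},\qquad F\in\D(\off X),\quad\supp F\subset\Lambda^n .
\]
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/8)$ so that the closed $3\delta$-neighbourhood $\Lambda'$ of $\Lambda$ lies in $X$. Let $\varphi\ge0$ be smooth, equal to $1$ on the ball of radius $\delta/2$ about the origin, and supported in the ball of radius $\delta$. For $z\in\off{(\R^d)}$ put
\[
\varphi_z(x):=\prod_{i=1}^n\varphi\Big(\frac{x_i-z_i}{r_i(z)}\Big),\qquad W(x):=\int\varphi_z(x)\,r(z)^{-d}\,dz .
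\]
If $|x_i-z_i|\le r_i(z)/4$ for all $i$, then all ratios $|x_i-x_j|/|z_i-z_j|$, and hence all ratios $r_i(x)/r_i(z)$, lie in $[1/2,3/2]$. The same holds with $x$ and $z$ interchanged. It follows that $W$ is smooth and bounded below by a positive constant on $\off{(\R^d)}$, and that
\begin{equation}\label{der}
|\partial^\alpha\varphi_z(x)|+|\partial^\alpha W(x)|+|\partial^\alpha(1/W)(x)|\le C_\alpha\prod_ir_i(x)^{-|\alpha_i|}.
\end{equation}
With $H_z:=\varphi_zF/W$ we have
\begin{equation}\label{resolve}
S_n(F)=\int S_n(H_z)\,r(z)^{-d}\,dz .
\end{equation}
Only those $z$ contribute whose coordinates lie within distance $\delta$ of $\Lambda$.

For such $z$, the functions $g_i(x_i):=\varphi((x_i-z_i)/(2r_i(z)))$ are separated and supported in $\Lambda'$, and their tensor product equals $1$ on $\supp H_z$. Multiply the Fourier inversion formula for $H_z$ by this tensor product, and apply (C1) to the real and imaginary parts of the functions $g_i(x_i)e^{\mathrm ik_i\cdot x_i}$. With $N_1:=N+d$, the Cauchy--Schwarz inequality and Plancherel's identity give
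\[
|S_n(H_z)|\le Cr(z)^{-N}\int|\widehat H_z(k)|\prod_i(1+|k_i|)^N\,dk\le Cr(z)^{-N}\max_{|\alpha_i|\le N_1}\sup|\partial^\alpha H_z| .
\]
By \eqref{der}, the right-hand side is at most
\[
Cr(z)^{-N-N_1}\max_{|\alpha_i|\le N_1}\ \sup_{\supp\varphi_z}|\partial^\alpha F| .
\]
Apply Lemma~\ref{hardy} to $\partial^\alpha F$ with $K:=N+N_1+d$. We obtain $|S_n(H_z)|\le Cr(z)^d\|F\|_{N',dx}$, where $N':=N_1+2K+d$. Now use \eqref{resolve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The necessity of (C1) follows from H\"older's inequality.

Conversely, assume (C1), and let $dm:=e^{-|x|}dx$. Let $(\theta_k)_{k\ge1}\subset\D(X)$ be a locally finite partition of unity. By Lemma~\ref{extend} there are constants $C(k_1,\dots,k_n)$ such that
\[
\big|S_n\big((\theta_{k_1}\otimes\dots\otimes\theta_{k_n})F\big)\big|\le C(k_1,\dots,k_n)\|F\|_{N',m},\qquad F\in\D(\off X).
\]
Let $\Gamma_k$ be the sum of the finitely many constants with $n\le k$ and $\max_ik_i=k$. Put $\varepsilon_k:=2^{-k}/(1+\Gamma_k)$ and $\psi:=\sum_k\varepsilon_k\theta_k$. Then $\psi$ is smooth and strictly positive on $X$. Moreover, for each $n$,
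\[
\sum_{k_1,\dots,k_n}\varepsilon_{k_1}\dotsm\varepsilon_{k_n}C(k_1,\dots,k_n)<\infty .
\]
Therefore Theorem~\ref{key}, with a single index $j$, applies to $T_n(F):=S_n(\psi^{\otimes n}F)$. Complete the resulting measure $\Pi$ to a probability measure by adding mass at $\zeta=0$, and put $\la\omega,f\ra:=\la\zeta,f/\psi\ra$. This is a finite multipole sum on $X$. It has finite order by (ii), and it realizes $S$ by (iii).
\end{proof}

\begin{corollary}\label{nn}
Let the $S_n$ be measurable functions. Assume that, for some $K$, one has $|S_n(x)|\le C_{\Lambda,n}\,r(x)^{-K}$ on $\off\Lambda$ for each $n$ and each compact $\Lambda\subset X$. Then $S$ is realized by a random field.
\end{corollary}

\begin{proof}
We may take $K$ to be a positive integer. Lemma~\ref{hardy} then gives (C1) with $N=2K+d$.
\end{proof}

The hypothesis is a weak form of the nearest neighbour bound of \cite{A}. It holds with $K=1$ for the correlations
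\[
\Big|\operatorname{Pf}\Big(\frac{\mathbf 1_{i\ne j}}{z_i-z_j}\Big)\Big|^2
\]
of the energy field of the critical planar Ising model. So these are the correlations, at distinct points, of a random distribution. More generally, if the diagonals are left entirely free, the moment problem in \cite[Question~2]{GK} is solvable for every real field with such a bound. Our solution is not a function of the Ising configuration, so there is no conflict with the results of \cite{GK}.

We turn to stationary fields. The following elementary fact will be our source of obstructions.

\begin{lemma}\label{fejer}
Let $(Z_k)_{k\in\Z^d}$ be a stationary family of real square integrable random variables with $\Cov(Z_0,Z_k)\le0$ for all but finitely many $k$. Then $\sum_k\Cov(Z_0,Z_k)>-\infty$.
\end{lemma}

\begin{proof}
The variance of the sum over a cube of side $L$ is nonnegative, that is,
\[
\sum_k\Cov(Z_0,Z_k)\prod_{i=1}^d(1-|k_i|/L)_+\ge0 .
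\]
Let $L\to\infty$ and use monotone convergence.
\end{proof}

From now on, fix $0\le\chi\in\D(\R^d)$, supported in $[-1,1]^d$, whose translates $\chi_k:=\chi(\cdot-k)$, $k\in\Z^d$, add up to $1$.

\begin{proof}[Proof of Theorem~\ref{stat}]
Suppose first that \eqref{test} fails, so that $w(|x|)^{-1/2}\notin L^2(\R^d)$. Then there is an even function $0\le h\in L^2(\R^d)$ with $\int h(x)w(|x|)^{-1/2}dx=\infty$. Put
\[
u_2(0,x):=-h(x)\,w(|x|)^{-1/2},\qquad u_n:=0\quad(n\ne2).
\]
Then (C2) holds. For a stationary realization, the variables $Z_k:=\la\omega,\chi_k\ra$ would have nonpositive covariances for large $|k|$, with sum $-\infty$. This contradicts Lemma~\ref{fejer}.

Now assume \eqref{test} and (C2). Let $I_0:=[0,1]$, and let $I_j:=(2^{j-1},2^j]$ for $j\ge1$. Let $B_j$ be the ball of radius $2^j$ about the origin, and let $|B_j|$ be its volume. For $n\ge1$ define
\[
g_{j,n}(x):=u_n(x)\,\mathbf 1_{I_j}(\diam x)\,\frac1n\sum_{i=1}^n\mathbf 1_{B_j}(x_i).
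\]
This function is symmetric and vanishes outside $B_{j+1}^n$. By translation invariance,
\begin{equation}\label{sum}
\sum_j\frac1{|B_j|}\int g_{j,n}(x_1-z,\dots,x_n-z)\,dz=u_n(x).
\end{equation}
Let $w_j:=\inf_{I_j}w$. Since $w$ is monotone, \eqref{test} implies $\sum_j|B_j|/w_j<\infty$. For $n\ge2$, let $\tau_{j,n}^2$ be the part of the integral in (C2) over $\{\diam x\in I_j\}$. Then
\begin{equation}\label{beurling}
\sum_j\|g_{j,n}r^K\|_{L^2}\le\sum_j\Big(\frac{|B_j|}{w_j}\Big)^{1/2}\tau_{j,n}<\infty
\end{equation}
by the Cauchy--Schwarz inequality. For $n=1$ the left-hand side is finite as well, because only $j=0$ contributes.

Let $m_j$ be the Lebesgue measure on the ball of radius $2^{j+1}+\sqrt d$ about the origin, and put $T_{j,n}(F):=\int g_{j,n}F\,dx$. Let $N:=2K+d$ if $K\ge1$, and $N:=0$ if $K=0$. Then
\[
|T_{j,n}(F)|\le\|g_{j,n}r^K\|_{L^2}\,\|Fr^{-K}\|_{L^2(B_{j+1}^n)}\le C\|g_{j,n}r^K\|_{L^2}\,\|F\|_{N,m_j},
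\]
with $C$ independent of $j$. For $K\ge1$, the last step is Lemma~\ref{hardy} integrated over $x$. By \eqref{beurling}, Theorem~\ref{key} applies and yields measures $\Pi_j$. The orthogonal maps that preserve $S$ form a compact group, which also preserves each $g_{j,n}$ and $m_j$. Averaging over this group, we may assume that each $\Pi_j$ is invariant.

Take a Poisson process of triples $(j,z,\zeta)$ whose intensity, for each $j$, is $|B_j|^{-1}dz\,d\Pi_j(\zeta)$. Set
\[
\la\omega,f\ra:=\sum_{(j,z,\zeta)}\la\zeta,f(\cdot+z)\ra .
\]
Let $\Lambda$ be compact. Under $\Pi_j$, the quantity $|\zeta|(\Lambda-z)$ vanishes unless $z\in\Lambda-\supp m_j$, and this set has volume at most $C_\Lambda|B_j|$. By (ii), for every $q\in\mathbb N$,
\begin{equation}\label{mom}
\sum_j\frac1{|B_j|}\iint|\zeta|(\Lambda-z)^q\,d\Pi_j(\zeta)\,dz\le C_\Lambda(1+|\Lambda|)^q\sum_jb_{j,q}<\infty .
\end{equation}
The left-hand side is the $q$-th cumulant of the Poisson sum $\sum|\zeta|(\Lambda-z)$, which therefore has finite moments of all orders. Since all weights have modulus at least $1$, only finitely many atoms fall in $\Lambda$. Thus $\omega$ is a multipole sum and has finite order.

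For separated $f_1,\dots,f_n$, the joint cumulant of the variables $\la\omega,f_i\ra$ is
\[
\sum_j\frac1{|B_j|}\iint\prod_{i=1}^n\la\zeta,f_i(\cdot+z)\ra\,d\Pi_j(\zeta)\,dz=\int u_n(x)\prod_{i=1}^nf_i(x_i)\,dx,
\]
by (iii) and \eqref{sum}. Every subfamily of a separated family is separated, so the formula expressing moments through cumulants gives \eqref{real}. The field $\omega$ is infinitely divisible, being a Poisson sum. It is stationary and mixing, being an equivariant function of a stationary marked Poisson process. It inherits the orthogonal invariance of the $\Pi_j$.
\end{proof}

\begin{remark}
Cumulants of independent fields add. Hence, if the Ursell functions of $S$ and $S'$ differ by a sequence satisfying (C2), with $w$ as in \eqref{test}, then $S$ has a stationary realization if and only if $S'$ has one.
\end{remark}

\section{Moment problem for scale invariant and quantum fields}\label{fields}

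We say that translation invariant functions $S_n$ have {\it dimension} $\Delta>0$ if $S_n(tx)=t^{-n\Delta}S_n(x)$ for all $n$ and all $t>0$. We use the following bound.

\begin{itemize}
\item[(C3)] For each $n\ge2$,
\[
|u_n(x)|\le C_n\sum_\sigma\prod_{i=1}^n|x_i-x_{\sigma(i)}|^{-\Delta},
\]
where $\sigma$ runs over the permutations of $\{1,\dots,n\}$ that consist of one cycle.
\end{itemize}
For a field that is quadratic in free massless fields, this bound comes from Wick's rule. It is also what the operator product expansion suggests when no operator in the expansion, other than the identity, has dimension below $\Delta$. We take it as a hypothesis.

\begin{theorem}\label{threshold}
Let $S$ have dimension $\Delta$ and satisfy {\rm(C3)}.
\begin{itemize}
\item[(i)] If $\Delta>d/2$, then $S$ is realized by a stationary random field with the properties listed in Theorem~\ref{stat}.
\item[(ii)] If $\Delta<d/2$, then each $S_n$ is locally integrable on $(\R^d)^n$, and $S$ has a stationary realization if and only if there is a random field with
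\begin{equation}\label{full}
\E\la\omega,f\ra^n=\int S_nf^{\otimes n}\,dx\qquad\text{for all $n$ and all }f\in\D(\R^d).
\end{equation}
\end{itemize}
\end{theorem}

We need a standard way of passing to a limit. Fix a free ultrafilter on $\mathbb N$.

\begin{lemma}\label{limit}
Let the $S_n$ be locally integrable on $(\R^d)^n$. Let $\mu_R$, $R\in\mathbb N$, be random fields with $\E_{\mu_R}\la\omega,f\ra^n\to\int S_nf^{\otimes n}dx$ for all $n$ and $f$. Then the limit of their characteristic functionals along the ultrafilter is the characteristic functional of a random field that satisfies \eqref{full}.
\end{lemma}

\begin{proof}
The limit $\Psi$ is positive definite, and $|1-\Psi(f)|\le(\int S_2f^{\otimes2}dx)^{1/2}$. The right-hand side is a continuous seminorm on $\D(\R^d)$. By Minlos' theorem, $\Psi$ is the characteristic functional of a probability measure $\mu$ on $\D'(\R^d)$. For fixed $f$, the laws of $\la\omega,f\ra$ under $\mu_R$ are tight, so they converge along the ultrafilter to its law under $\mu$. Each of their moments is bounded in $R$, and hence the moments converge too.
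\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}]
(i) Take an integer $K\ge\Delta$, and let $w(t):=(1+t)^{2\Delta}$. Then \eqref{test} holds, and (C3) gives
\begin{equation}\label{cycle}
u_n(x)^2r(x)^{2K}\le C\sum_\sigma\prod_{i=1}^n(1+|x_i-x_{\sigma(i)}|)^{-2\Delta}.
\end{equation}
The longest edge of each cycle has length at least $(\diam x)/n$, so its factor absorbs $w(\diam x)$. The remaining edges form a path through all the points. Their product is integrable in $x_2,\dots,x_n$, because $2\Delta>d$. Thus (C2) holds, and Theorem~\ref{stat} applies.

(ii) Split each cycle into one edge and a path. Both corresponding factors in (C3) are locally square integrable, because $2\Delta<d$. Hence $u_n$ and $S_n$ are locally integrable.

Suppose that a random field satisfies \eqref{full}. Average it over the translations in $[0,R]^d$. This does not change the moments, and the limit given by Lemma~\ref{limit} is stationary. By polarization, it realizes $S$.

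Conversely, let $\omega$ be any stationary realization. We show that its contact terms disappear at large scales. For $f\in\D(\R^d)$ and $R\in\mathbb N$, put
\[
f_R(x):=R^{\Delta-d}f(x/R),\qquad Z_k:=\la\omega,f_R\chi_k\ra,\qquad Z:=\sum_kZ_k=\la\omega,f_R\ra .
\]
By the closed graph theorem, $g\mapsto\la\omega,g\ra$ is a continuous map from the smooth functions supported in $[-1,1]^d$ into $L^q$, for each $q<\infty$. By stationarity, it follows that $\|Z_k\|_{L^q}=O(R^{\Delta-d})$ uniformly in $k$. Only $O(R^d)$ of the $Z_k$ are nonzero.

Write $k\sim l$ if $|k-l|_\infty\le2$, and put
\[
U_n:=\sum_{k_1,\dots,k_n}Z_{k_1}\dotsm Z_{k_n}\prod_{i<j}(1-\mathbf 1_{k_i\sim k_j}).
\]
Each nonzero term involves separated functions. By \eqref{real} and scaling,
\[
\E U_n=\int S_n(x)f^{\otimes n}(x)\,\vartheta(Rx)\,dx,
\]
where $\vartheta$ does not depend on $R$, takes values in $[0,1]$, and equals $1$ when $|x_i-x_j|_\infty>4$ for all $i\ne j$. By dominated convergence, $\E U_n\to\int S_nf^{\otimes n}dx$.

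Next, expand the product over $i<j$ as a signed sum over graphs on $\{1,\dots,n\}$. The empty graph contributes $Z^n$. The term of any graph factorizes over its connected components. An isolated vertex gives a factor $Z$. A component with $p\ge2$ vertices gives a sum of $O(R^d)$ products of $p$ variables $Z_k$. Every $L^q$-norm of this sum is
\[
O(R^{d+p(\Delta-d)})=O(R^{2\Delta-d})=o(1).
\]
By H\"older's inequality,
\[
|\E U_n-\E Z^n|\le o(1)\,(1+\E|Z|^n).
\]
For even $n$, this shows that $\E Z^n$ stays bounded as $R\to\infty$. Hence all absolute moments stay bounded, and $\E Z^n\to\int S_nf^{\otimes n}dx$ for every $n$. Apply Lemma~\ref{limit} to the fields $f\mapsto\la\omega,f_R\ra$.
\end{proof}

\begin{corollary}\label{examples}
\begin{itemize}
\item[(i)] The Schwinger functions of the field ${:}\overline\psi\psi{:}$, where $\psi$ is the free massless Dirac field in four dimensions, are realized by a Euclidean invariant, mixing random field.
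\item[(ii)] Let $\beta<0$, $u_1=0$, and $u_n(x)=\beta^{n-1}\sum_\sigma\prod_i|x_i-x_{\sigma(i)}|^{-\Delta}$ for $n\ge2$, with $\sigma$ as in {\rm(C3)}. A stationary realization exists if and only if $\Delta>d/2$.
\item[(iii)] Let $\kappa$ be a real even measurable function with $|\kappa(x)|\le C(1+|x|)^{-\Delta}$ for some $\Delta>d/2$. Then the functions $\det[\kappa(x_i-x_j)]_{i,j=1}^n$ are realized by a stationary signed random discrete measure. The same holds for $\rho^n\prod_{i<j}g(x_i-x_j)$, for any $\rho>0$ and any real bounded even measurable $g$ that equals $1$ outside a compact set.
\end{itemize}
\end{corollary}

\begin{proof}
(i) The Ursell functions are sums over cycles of traces of products of the propagator, a constant multiple of $\gamma\cdot x/|x|^4$. They vanish for odd $n$, and they are real and $O(4)$-invariant for even $n$. They satisfy (C3) with $\Delta=3>d/2$.

(ii) For $\Delta>d/2$, use Theorem~\ref{threshold}. For $\Delta\le d/2$, apply Lemma~\ref{fejer} to $\la\omega,\chi_k\ra$.

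(iii) The Ursell functions of the determinants are signed sums over cycles, so they satisfy \eqref{cycle} with $K=0$. Those of the products are bounded and vanish when $\diam x$ is large. In both cases, Theorem~\ref{stat} applies with $K=0$.
\end{proof}

Finally, we show that the positivity axiom of quantum field theory does not remove the obstruction at large distances. It is well known that reflection positivity makes the two-point function of a pseudoscalar negative at distinct points; see e.g.\ \cite{T}. We build a scalar field whose products contain a slowly decaying pseudoscalar.

\begin{theorem}\label{wightman}
In every space-time dimension $d\ge2$, there is a Hermitian scalar Wightman field with the following properties. Its Schwinger functions are real and invariant under all isometries of $\R^d$. They are realized by a random field, but not by any stationary random field.
\end{theorem}

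\begin{proof}
Let $a_1,\dots,a_d$ be independent free Hermitian scalar fields with distinct positive masses, and let $G_1,\dots,G_d$ be their Euclidean two-point functions. Put $p:=\max(d-2,1)$, so that $0<p<d$. Let $\eta$ be a further independent generalized free field with Euclidean two-point function $|x|^{-p}$. For $d\ge3$, this is a multiple of the free massless field. For $d=2$, it exists because $|x|^{-1}=\frac2\pi\int_0^\infty K_0(m|x|)\,dm$ is a positive superposition of massive two-point functions. Put
\[
a:=a_1+\dots+a_d,\qquad J:=\det[\partial_\nu a_l]_{\nu,l},\qquad\Phi:=a+\lambda\,\eta J,\quad\lambda\in\R .
\]
The factors in each monomial are independent fields, so $\Phi$ is a Wick polynomial. It is Hermitian, and it is a scalar under the proper orthochronous Poincar\'e group. It is therefore a Wightman field on the subspace that it generates from the vacuum.

Each monomial of $J$ contains exactly one time derivative, which acquires a factor $\pm\mathrm i$ under continuation to imaginary time. So the Schwinger functions $S_n$ of $\Phi$ are obtained by applying the Euclidean Wick rule, denoted by $\la\cdot\ra_0$, to
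\[
\phi:=a+\mathrm i\lambda\,\eta J .
\]
Only terms with an even number of factors $\eta$ survive. Hence $S_n$ is real. For the same reason, it is invariant under reflections, which change the sign of $J$. At most $d+1$ lines meet at each vertex of a Wick graph, and each line carries at most two derivatives. Consequently, $|S_n(x)|\le C_nr(x)^{-K}$ with $K$ depending only on $d$. By Corollary~\ref{nn}, $S$ is realized by a random field.

Suppose that $\omega$ is a stationary realization. Take separated $f_0,\dots,f_d$, and put
\[
Z_k:=\prod_{j=0}^d\la\omega,f_j(\cdot-k)\ra,\qquad k\in\Z^d.
\]
For large $|k|$, formula \eqref{real} shows that $\Cov(Z_0,Z_k)$ is the sum of the Wick graphs in which at least one line joins the two groups of vertices. Graphs in which a massive line joins the groups are exponentially small. Graphs in which at least two $\eta$-lines join them are $O(|k|^{-2p})$. In the remaining graphs, a single $\eta$-line joins the groups. Therefore
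\begin{equation}\label{neg}
\Cov(Z_0,Z_k)=-\lambda^2b(\lambda)^2\,|k|^{-p}+o(|k|^{-p}),
\end{equation}
where
\[
b(\lambda):=\sum_{j=0}^d\Big\la J(f_j)\prod_{i\ne j}\phi(f_i)\Big\ra_0 .
\]
This is a polynomial in $\lambda$ with real coefficients, since only even powers of $\mathrm i\lambda$ occur. If $\lambda b(\lambda)\ne0$, then \eqref{neg} contradicts Lemma~\ref{fejer}, because $p<d$. It thus suffices to find $f_0,\dots,f_d$ with $b(0)\ne0$, and then to take $\lambda\ne0$ small.

We have $b(0)=\int Q\,(f_0\otimes\dots\otimes f_d)\,dx$, where
\[
Q(x):=\sum_{j=0}^d\Big\la J(x_j)\prod_{i\ne j}a(x_i)\Big\ra_0 .
\]
Write $\nabla G_l(x)=h_l(|x|)\,x$ and $t_{ij}:=|x_i-x_j|$. By Wick's rule, the $j$-th term of $Q$ equals
\[
\det[x_j-x_i]_{i\ne j}\cdot\det[h_l(t_{ij})]_{1\le l\le d,\ i\ne j}.
\]
Up to a sign that depends only on $j$, the first factor is $V:=\det[x_0-x_i]_{i\ge1}$. Hence, where $V\ne0$,
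\[
Q/V=\sum_{j=0}^d\pm\det[h_l(t_{ij})]_{1\le l\le d,\ i\ne j}.
\]
The right-hand side is a real analytic function of the independent positive variables $t_{ij}$, $i<j$. Apply $\partial_{t_{01}}\dotsm\partial_{t_{0d}}$ to it. A term with $j\ne0$ contains only one of these $d\ge2$ variables, so it is annihilated. What remains is $\det[h_l'(t_{0i})]_{l,i=1}^d$. This does not vanish identically: the functions $h_l'$ decay at distinct exponential rates and are therefore linearly independent. The edge lengths of nondegenerate simplices fill a nonempty open set, so $Q(x)\ne0$ for some $x$ with distinct coordinates. Take nonzero functions $f_j\ge0$ with sufficiently small supports around the $x_j$. Then $b(0)\ne0$.
\end{proof}

\begin{remark}
The fields constructed in Theorems~\ref{local} and~\ref{stat} are not canonical. We do not claim that they have exponential moments, or that their laws are scale invariant or reflection positive. Theorem~\ref{threshold} also leaves out the case $\Delta=d/2$. There, Corollary~\ref{examples}(ii) shows that some positivity is needed. The Ising energy field has exactly this dimension, and we do not know whether it has a stationary realization on the whole plane.
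\end{remark}

\end{document}
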